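# Compactness and existence for conformally invariant equations on locally conformally flat manifolds: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qing and Raske proved existence and, away from the round sphere, compactness for the positive solutions of $P_\alpha u=u^{\frac{n+\alpha}{n-\alpha}}$, $\alpha\in[2,n)$, on closed locally conformally flat manifolds with positive Yamabe constant and Poincaré exponent below $\frac{n-\alpha}2$. We derive both results from one convex cone of functions, defined by a reflection inequality. A comparison of volumes shows that the cone contains every solution, and elementary geometry shows that it has a compact base. This gives compactness. The nonlinear Green operator preserves the cone, so Schauder's fixed point theorem gives existence. No blow-up analysis, Liouville theorem or degree theory is used.

## 1. Introduction

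The scattering theory of Graham and Zworski [GZ] attaches to the conformal infinity $(M^n,g)$ of a Poincaré metric a family of conformally covariant operators $P_\alpha$ of order $\alpha$. It includes the conformal Laplacian $P_2$ and the Paneitz operator $P_4$. Thus the Yamabe equation and the Paneitz–Branson equation are two members of the family

$$P_\alpha u=u^{\frac{n+\alpha}{n-\alpha}},\qquad \alpha\in[2,n).\tag{1.1}$$

A locally conformally flat manifold with positive Yamabe constant is the conformal infinity of a hyperbolic metric, and $P_\alpha$ will always refer to that metric. When the Poincaré exponent $\delta$ of the holonomy group is below $\frac{n-\alpha}2$, Qing and Raske [QR] inverted $P_\alpha$ by an explicit integral operator $I_\alpha$ and studied

$$u=I_\alpha\big(u^{\frac{n+\alpha}{n-\alpha}}\big).\tag{1.2}$$

Our purpose is to give a short proof of their results, which are the following.

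**Theorem 1.1.** *Let $(M^n,g)$ be closed, connected and locally conformally flat, with positive Yamabe constant. Let $\alpha\in[2,n)$ and $\delta<\frac{n-\alpha}2$. If $(M,g)$ is not conformal to the round sphere, then for each $k$ there is $C=C(M,g,\alpha,k)$ such that all positive smooth solutions of (1.2) satisfy*

$$\|u\|_{C^k(M)}+\|1/u\|_{C^k(M)}\le C.\tag{1.3}$$

The two equations have the same smooth solutions, so (1.3) holds for (1.1) as well. The dependence of $C$ on $(M,g)$ is left implicit in [QR]; scaling $g$ shows that it is necessary.

**Theorem 1.2.** *Let $(M^n,g)$ be closed, connected and locally conformally flat, with positive Yamabe constant. Let $\alpha_0\in[2,n)$ and $\delta<\frac{n-\alpha_0}2$. Then (1.1) and (1.2) have a common positive smooth solution for every $\alpha\in[2,\alpha_0]$.*

The case $\alpha=\alpha_0=4$ reads as follows.

**Theorem 1.3.** *On such a manifold, the Paneitz–Branson equation has a positive smooth solution whenever $n\ge5$ and $\delta<\frac{n-4}2$.*

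The proof in [QR] follows Schoen [Sc]. Moving planes give the convexity of round balls. A rescaling argument and the classification of entire solutions [CLO] then exclude blow-up, and the lower bound comes from the positivity of a Yamabe constant of order $\alpha$. Existence is obtained by deforming $\alpha$ to $2$ and quoting Schoen's computation of the degree. Later compactness theorems for even $\alpha$, such as [LX], [MP] and [GKW], reach more general manifolds through finer blow-up analysis and positivity of a mass.

The arguments closest to ours are those of Ye [Ye] and of A. Li and Y. Y. Li [LL] for second order equations. The idea of passing directly from a reflection inequality to a Harnack inequality is taken from them. Xiong [X] carried Ye's estimate over to an integral flow on the sphere, with a constant depending on the solution, and remarked that it extends to the manifolds of [QR]. The compactness proof in [LL] has two cases. For infinite fundamental group it uses the blow-up of the lifted solution at the limit set, and for finite fundamental group it uses a Liouville theorem. Existence there again rests on degree theory.

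Two observations, which to our knowledge are new in this setting, remove these ingredients.

1. A moving sphere can stop only if it bisects the volume of the lifted metric. This is impossible when a deck transformation moves the enclosed ball off itself. Finite and infinite groups are therefore treated at once.
2. For a fixed family of balls, the reflection inequalities define a convex cone with compact base, and the right side of (1.2) maps this cone to itself. Existence follows for each $\alpha$ separately, without Theorem 1.1 and without the solution of the Yamabe problem.

Balls that bisect the mass appear in the work of Frank and Lieb [FL] on the Hardy–Littlewood–Sobolev inequality. Cones of monotone radial functions were used to recover compactness in supercritical Neumann problems in [ST] and [BNW].

For (1.2) we quote only Schauder's theorem and the uniformization theorem of Schoen and Yau, which is already needed to define $I_\alpha$. We recall that definition in Section 2. Section 3 identifies (1.1) with (1.2) and is used for nothing else. Section 4 proves the reflection inequality for solutions. In Section 5 we introduce the cone and prove the theorems.

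## 2. The integral operator on LCF manifolds

From now on $(M^n,g)$ is closed, connected and locally conformally flat with positive Yamabe constant, $\alpha\in[2,n)$, and

$$s=\frac{n-\alpha}2>\delta,\qquad p=\frac{n+\alpha}{n-\alpha},\qquad\text{so that } sp=n-s.$$

On $S^n\subset\mathbb R^{n+1}$ we use the round measure and the Euclidean distance $|x-y|$. The conformal factor of a Möbius map $\gamma$ is written $|\gamma'|$.

By Schoen and Yau [SY], $M$ is conformally a quotient $\Omega/G$. Here $G\cong\pi_1(M)$ is a discrete Möbius group acting freely on its ordinary set $\Omega$, and $S^n\setminus\Omega$ has measure zero. The group is trivial only when $M$ is conformal to the sphere. Let $\phi:\Omega\to M$ be the covering map and write $\phi^*g=\eta^2g_{S^n}$. Then

$$\eta(\gamma x)\,|\gamma'(x)|=\eta(x),\qquad\gamma\in G.\tag{2.1}$$

Fix a compact set $F\subset\Omega$ with $\phi(F)=M$.

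The group also acts on the unit ball, and $\delta$ is the infimum of the $t>0$ with $\sum_{\gamma}(1-|\gamma0|)^t<\infty$. We have $|\gamma'(x)|=(1-|\gamma^{-1}0|^2)/|x-\gamma^{-1}0|^2$, and the orbit of $0$ stays away from $F$ (see [Ni]). Hence $\sum_\gamma|\gamma'|^s$ is bounded on $F$. With (2.1) this gives

$$\inf_\Omega\eta>0,\qquad \int_\Omega\eta^{n-s}\le\int_F\eta^{n-s}\sum_{\gamma\in G}|\gamma'|^s<\infty.\tag{2.2}$$

The hypothesis on $\delta$ enters only through (2.2).

For functions on the sphere and any Möbius map $\gamma$, put

$$v^\gamma=|\gamma'|^s\,v\circ\gamma,\qquad Jh(x)=c\int_{S^n}\frac{h(y)}{|x-y|^{2s}}\,dy,\qquad c=\frac{\Gamma(s)}{2^\alpha\pi^{n/2}\Gamma(\alpha/2)}.$$

The identity $|\gamma x-\gamma y|^2=|\gamma'(x)||\gamma'(y)||x-y|^2$ and a change of variables give

$$(Jh)^\gamma=J\big(|\gamma'|^{n-s}h\circ\gamma\big),\qquad\text{in particular}\qquad \big(J(v^p)\big)^\gamma=J\big((v^\gamma)^p\big).\tag{2.3}$$

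The *lift* of a function $u$ on $M$ is $\hat u=\eta^s\,u\circ\phi$. By (2.1), the lifts are exactly the functions $v$ on $\Omega$ with $v^\gamma=v$ for all $\gamma\in G$. The operator of [QR] is defined for $f\in C^0(M)$ by

$$\widehat{I_\alpha f}=J\big(\eta^{n-s}f\circ\phi\big).\tag{2.4}$$

The right side is finite on $\Omega$ by (2.2), and it is a lift by (2.1) and (2.3). Clearly $I_\alpha f>0$ if $f\ge0$ and $f\not\equiv0$.

**Lemma 2.1.** *The operator $I_\alpha:C^k(M)\to C^{k+1}(M)$ is bounded for every $k\ge0$.*

*Proof.* Let $h=\eta^{n-s}f\circ\phi$, and take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $F$. The function $J((1-\chi)h)$ is smooth near $F$, and each of its derivatives is bounded there by $C\|h\|_{L^1}\le C\|f\|_{C^0}$.

The operator $J$ commutes with the rotation vector fields, which span every tangent space. So $k$ derivatives of $J(\chi h)$ can be moved onto $\chi h$. One more can be put on the kernel, because $2s+1<n$. $\square$

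## 3. Equivalence of the two equations

The result of this section is due to [QR]. We include a proof for completeness, starting from the definition of $P_\alpha$ in [GZ].

Let $\tau$ be the geodesic defining function of $g$ on $\mathbb H^{n+1}/G$, and let $z=\frac{n+\beta}2$. For $\beta>0$ outside a discrete set, each $f\in C^\infty(M)$ determines a unique solution of $-\Delta U=z(n-z)U$ of the form

$$U=\tau^{n-z}A_1+\tau^zA_2,\qquad A_1|_M=f,\tag{3.1}$$

with $A_1,A_2$ smooth up to the boundary. One sets $P_\beta f=2^\beta\frac{\Gamma(\beta/2)}{\Gamma(-\beta/2)}A_2|_M$. These operators are symmetric and extend meromorphically in $\beta$. If $G$ has torsion, one applies this to invariant functions on a finite normal cover with torsion-free group.

On the round sphere the solution with datum $v$ is the Poisson integral

$$c_z\int_{S^n}\Pi(\xi,y)^z\,v(y)\,dy,\qquad \Pi(\xi,y)=\frac{1-|\xi|^2}{|\xi-y|^2}.$$

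The resulting operator $P^0_\beta$ multiplies spherical harmonics of degree $j$ by $\Gamma(j+z)/\Gamma(j+n-z)$, and $P^0_\alpha J$ is the identity on distributions (see [PP], [Be]).

**Theorem 3.1.** *On $C^\infty(M)$ the operators $P_\alpha$ and $I_\alpha$ are mutually inverse. Hence (1.1) and (1.2) have the same positive smooth solutions.*

*Proof.* Take a nonexceptional $\beta$ near $\alpha$ and put $v=\eta^{n-z}f\circ\phi$, which is integrable by (2.2). Its Poisson integral $U$ is $G$-invariant, by (2.1) and the identity $\Pi(\gamma\xi,\gamma y)|\gamma'(y)|=\Pi(\xi,y)$.

Split $v=\chi v+(1-\chi)v$ as in Lemma 2.1. The first part is smooth, so the theory on the sphere applies to it. Near $F$, the second part contributes $(1-|\xi|^2)^z$ times a smooth function. The boundary value of that function is still computed by $P^0_\beta$, as one sees by approximating $(1-\chi)v$ in $L^1$ by smooth functions vanishing near $F$. Finally, $\tau$ lifts to the round defining function times a smooth function with boundary value $\eta$. Thus $U$ has the form (3.1), and

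$$\eta^z\,(P_\beta f)\circ\phi=P_\beta^0\big(\eta^{n-z}f\circ\phi\big)\qquad\text{near }F.\tag{3.2}$$

The right side is a distribution depending continuously on $\beta$. So $P_\beta$ has no pole at $\alpha$, and (3.2) holds for $\beta=\alpha$.

Replacing $f$ by $I_\alpha f$ in (3.2) and using (2.4), we get $P_\alpha I_\alpha f=f$. If $P_\alpha f=0$, then $\int_Mf^2=\int_MfP_\alpha I_\alpha f=0$ by symmetry. So $P_\alpha$ is also injective. $\square$

## 4. Reflection

For nonnegative $u\in C^0(M)$ put $Tu=I_\alpha(u^p)$. Then (1.2) reads $Tu=u$, and $\widehat{Tu}=J(\hat u^p)$ by (2.4).

For $a\in S^n$ and $R>0$, let $b=\sqrt{1+R^2}\,a$ and define

$$B=B(a,R)=\{x\in S^n:|x-b|<R\},\qquad \sigma x=b+R^2\frac{x-b}{|x-b|^2}.$$

The cap $B$ is the geodesic ball of radius $\arctan R$ about $a$. We call $b$ its *vertex*; every point outside the closed unit ball is the vertex of one cap. The inversion $\sigma$ preserves $S^n$ and exchanges $B$ with $S^n\setminus\overline B$. A point $x\in B$ lies on the segment from $b$ to $\sigma x$, so

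$$|\sigma'(x)|=\frac{|\sigma x-b|}{|x-b|}=1+\frac{|x-\sigma x|}{|x-b|},\qquad x\in B.\tag{4.1}$$

When $B\subset\Omega$, we say that $u$ is *dominated on $B$* if

$$\hat u\le\hat u^\sigma\quad\text{on }B\cap\sigma\Omega.$$

The set $B\cap\sigma\Omega$ is open and has full measure in $B$.

We first recall the identity behind the integral form of moving planes and spheres [CLO], [Li].

**Lemma 4.1.** *Let $u\in C^0(M)$ be nonnegative, $v=\hat u$, $w=\widehat{Tu}$, and $B\subset\Omega$. Then*

$$w(x)-w^\sigma(x)=\int_BK(x,y)\big(v^p-(v^\sigma)^p\big)(y)\,dy,\qquad x\in B\cap\sigma\Omega,\tag{4.2}$$

*where $0<K(x,y)\le c|x-y|^{-2s}$. In particular, if $u$ is dominated on $B$, then so is $Tu$.*

*Proof.* For $x,y\in B$, expanding the squares gives

$$D(x,y):=\frac{|x-\sigma y|^2}{|\sigma'(y)|}=|x-y|^2+\frac{(R^2-|x-b|^2)(R^2-|y-b|^2)}{R^2}>|x-y|^2.$$

In $w=J(v^p)$, substitute $y\mapsto\sigma y$ in the integral over the complement of $B$. This yields

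$$w(x)=c\int_B|x-y|^{-2s}\,v^p\,dy+c\int_BD(x,y)^{-s}\,(v^\sigma)^p\,dy.$$

By (2.3), the same formula with $v$ and $v^\sigma$ exchanged gives $w^\sigma(x)$. Both values are finite. Subtracting gives (4.2) with $K=c(|x-y|^{-2s}-D^{-s})$. $\square$

The next theorem is proved by moving spheres. Step 1 is a maximum principle for sets of small measure, in the spirit of [BN] and [CLO]. The group enters only in Step 2.

**Theorem 4.2.** *Let $B$ be a cap with $\overline B\subset\Omega$ and $\gamma\overline B\cap\overline B=\emptyset$ for some $\gamma\in G$. Then every positive continuous solution $u$ of (1.2) is dominated on $B$.*

*Proof.* Write $B=B(a,R)$ and $v=\hat u$, so that (4.2) holds with $w=v$. For $0<r\le R$, let $\sigma_r$ be the inversion of the cap $B_r=B(a,r)$, and put

$$v_r=v^{\sigma_r},\qquad E_r=\{x\in B_r\cap\sigma_r\Omega:\ v(x)>v_r(x)\}.$$

We must show that $E_R$ is empty.

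*Step 1. There is $\varepsilon>0$, depending on $u$ but not on $r$, such that $|E_r|\ge\varepsilon$ whenever $E_r\neq\emptyset$.*

Let $N=\max_{\overline B}v$ and $m=\sup_{E_r}(v-v_r)\in(0,N]$. The function $v^p-v_r^p$ is at most $pN^{p-1}m$ on $E_r$, and it is nonpositive almost everywhere else in $B_r$. So (4.2) gives

$$m\le c\,pN^{p-1}m\,\sup_x\int_{E_r}|x-y|^{\alpha-n}dy\le C(n,\alpha)\,N^{p-1}|E_r|^{\alpha/n}\,m.$$

The last bound follows by splitting the integral at $|x-y|=|E_r|^{1/n}$. Now divide by $m$.

*Step 2. If $E_r=\emptyset$, then $v<v_r$ everywhere on $B_r\cap\sigma_r\Omega$.*

The closed caps $\overline{B_r}$ and $\gamma\overline{B_r}$ are disjoint, so they miss a nonempty open subset of the sphere. Changing variables twice and using $v^\gamma=v$, we find

$$\int_{B_r}v^{n/s}=\int_{\gamma B_r}v^{n/s}<\int_{S^n\setminus\overline{B_r}}v^{n/s}=\int_{B_r}v_r^{n/s}.\tag{4.3}$$

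Here the left side is finite, while the right side may be infinite. Thus the inequality $v\le v_r$ is strict on a set of positive measure. Since $K>0$, the claim follows from (4.2).

*Step 3. Conclusion.*

Suppose that $E_R\ne\emptyset$, and let $t=\inf\{r:E_r\ne\emptyset\}$. Since $E_r\subset B_r$, Step 1 gives $t>0$. A point of $E_t$ would belong to $E_r$ for all $r$ near $t$, so $E_t=\emptyset$. Hence there are $r_j\downarrow t$ with $|E_{r_j}|\ge\varepsilon$.

By Step 2 and continuity in $r$, each point of $B_t\cap\sigma_t\Omega$ lies in only finitely many $E_{r_j}$. The same is true of each point outside $\overline{B_t}$. This accounts for almost every point of $S^n$. So $|E_{r_j}|\to0$ by dominated convergence, a contradiction. $\square$

## 5. A priori bounds and existence

Let $F'\subset\Omega$ be a compact neighborhood of $F$. There is $L\ge1$ such that

$$\eta(x)\le(1+L|x-y|)\,\eta(y),\qquad x\in F',\ y\in\Omega.\tag{5.1}$$

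For $y$ near $x$ this follows from the smoothness of $\eta$, and for the other $y$ it follows from $\inf_\Omega\eta>0$.

Call a cap $B(a,R)$ *small* if it meets $F$ and $R\le\rho$. Such a cap has diameter at most $2\rho$. We fix $\rho\in(0,1/L]$ so that all small caps lie in $F'$. If $G$ is nontrivial, we also pick $\gamma\in G\setminus\{1\}$ and require $2\rho<\min_{F'}|\gamma x-x|$. This is possible because $G$ acts freely on $\Omega$, and it makes Theorem 4.2 apply to every small cap.

Define

$$\mathcal C=\{u\in C^0(M):\ u\ge0,\ u\text{ is dominated on every small cap}\}.$$

The conditions are linear inequalities between values of $u$, so $\mathcal C$ is a closed convex cone. Its elements satisfy a Harnack inequality, which is a two-point version of a calculus lemma in [LL].

**Lemma 5.1.** *Every $u\in\mathcal C$ satisfies*

$$\hat u(x)\le\big(1+3\rho^{-2}|x-y|\big)^s\,\hat u(y),\qquad x,y\in F.\tag{5.2}$$

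*In particular $\max_Mu\le H\min_Mu$, with $H$ independent of $u$.*

*Proof.* Let $x\ne y$ and $t=\rho^2/3$. Prolong the chord from $y$ to $x$ by the length $t$, reaching a point $b$. By the power of the point $b$ with respect to $S^n$, the cap with vertex $b$ has

$$R^2=|b|^2-1=|b-x|\,|b-y|=t\,(t+|x-y|).$$

So its inversion sends $x$ to $y$. Also $t^2<R^2\le3t=\rho^2$, so the cap contains $x$ and is small. By (4.1), the inequality $\hat u(x)\le\hat u^\sigma(x)$ is exactly (5.2).

The last assertion follows because $|x-y|\le2$, $\phi(F)=M$, and $\eta$ lies between positive constants on $F$. $\square$

*Proof of Theorem 1.1.* Here $G$ is nontrivial, so Theorem 4.2 places every positive solution $u$ in $\mathcal C$. Hence $\max u\le H\min u$.

Choose $\kappa$ with $\kappa^{-1}\le I_\alpha1\le\kappa$. The equation gives

$$\min u\ge\kappa^{-1}(\min u)^p,\qquad \max u\le\kappa\,(\max u)^p.$$

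The first inequality bounds $\min u$ from above, and the second bounds $\max u$ from below. Therefore

$$H^{-1}\kappa^{-\frac1{p-1}}\le u\le H\kappa^{\frac1{p-1}}.\tag{5.3}$$

Given (5.3), a $C^k$ bound for $u$ yields $C^k$ bounds for $1/u$ and $u^p$. By Lemma 2.1 it then yields a $C^{k+1}$ bound for $u=I_\alpha(u^p)$. Induction on $k$ proves (1.3). $\square$

For existence we use Schauder's theorem [GT, Theorem 11.1]: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point. Theorem 4.2 is not needed, and $G$ may be trivial.

*Proof of Theorem 1.2.* Fix $\alpha\in[2,\alpha_0]$, so that $\delta<s$. Fix $q\in M$ and consider the closed convex set

$$\mathcal C_1=\{u\in\mathcal C:u(q)=1\}.$$

This set contains the constant $1$. Indeed, let $B$ be a small cap with vertex $b$, and let $x\in B\cap\sigma\Omega$. Then $|x-b|<\rho\le1/L$, so (5.1) and (4.1) give

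$$\eta(x)\le(1+L|x-\sigma x|)\,\eta(\sigma x)\le|\sigma'(x)|\,\eta(\sigma x).$$

Raising this to the power $s$ shows that $1$ is dominated on $B$.

By Lemma 5.1, the functions $\log\hat u$ with $u\in\mathcal C_1$ are uniformly bounded and uniformly Lipschitz on $F$. So $\mathcal C_1$ is compact in $C^0(M)$ by the Arzelà–Ascoli theorem.

For $u\in\mathcal C_1$ we have $Tu>0$, and $Tu\in\mathcal C$ by Lemma 4.1. Thus $u\mapsto Tu/(Tu)(q)$ maps $\mathcal C_1$ into itself, and it is continuous by Lemma 2.1. Schauder's theorem gives a positive $u_0$ and a number $\mu>0$ with $Tu_0=\mu u_0$.

Since $T$ is homogeneous of degree $p>1$, the function $u=\mu^{-1/(p-1)}u_0$ satisfies $Tu=u$. It is smooth by repeated use of Lemma 2.1, and it solves (1.1) by Theorem 3.1. $\square$
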